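# Concentration inequalities for dependent random variables with nonsummable mixing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontorovich and Ramanan proved Gaussian concentration for Hamming-Lipschitz functions of a random sequence whose $\eta$-mixing coefficients are summable. We show that $p$-summability for some $p<3/2$ is enough, and that $p=2$ is not. For $\phi$-mixing sequences we determine the exact condition on the rate: McDiarmid's inequality holds up to a constant when $\sum_g \phi(g)/(g\sqrt{\log g})<\infty$, and it can fail at every rate for which this series diverges. The proofs use a multiscale form of the martingale method in which the concentration constant is bounded in terms of itself.

## 1. Introduction.

### 1.1. Background.

By McDiarmid's inequality [15], a function of $n$ independent variables that is 1-Lipschitz for the Hamming metric has Gaussian tails on the scale $\sqrt n$. For mixing sequences, versions of this statement were obtained by Rio [18], Samson [19], Marton [14], Chazottes, Collet, Külske and Redig [4], and Kontorovich and Ramanan [13]. These results charge each coordinate for its worst-case effect on each later coordinate, and then add the charges. They therefore reach the scale $\sqrt n$ from a mixing rate only when the rate is summable.

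This accounting is wasteful. If the future is itself concentrated, then perturbing the law of $m$ future coordinates by $\eta$ in total variation moves the mean of a Lipschitz function by about $\eta\sqrt m$, rather than $\eta m$. We use this observation to remove the summability requirement.

### 1.2. Description of main results.

Let $X=(X_1,\dots,X_n)$ take values in $\mathcal S^n$, where $\mathcal S$ is countable. Write $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. A function is *$c$-Lipschitz* if changing one coordinate changes its value by at most $c$. For $i<j$, the coefficients of [13] are

$$\bar\eta_{ij}=\sup_{y,w,\hat w}\big\|\mathcal L(X_j^n\mid X^i=yw)-\mathcal L(X_j^n\mid X^i=y\hat w)\big\|_{\rm TV},$$

where $y\in\mathcal S^{i-1}$ and $w,\hat w\in\mathcal S$. For $1\le p<2$, put

$$H_p=\max_i\Big(1+\sum_{j>i}\bar\eta_{ij}^{\,p}\Big),\qquad \Lambda_p=\big(H_p\log^{p-1}(eH_p)\big)^{1/(2-p)}.$$

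Theorem 1.1 of [13] states that every $c$-Lipschitz $f$ satisfies

$$\mathbb P\{|f-\mathbb Ef|\ge t\}\le2\exp\Big(-\frac{t^2}{2nc^2H_1^2}\Big).\tag{1.1}$$

Since $\Lambda_1=H_1$, this is the case $p=1$ of our first result.

**Theorem 1.1.** *For each $1\le p<3/2$ there is a constant $C_p$ such that, for every $c$-Lipschitz $f:\mathcal S^n\to\mathbb R$ and every $t>0$,*

$$\mathbb P\{|f-\mathbb Ef|\ge t\}\le2\exp\Big(-\frac{t^2}{C_p\,nc^2\Lambda_p^2}\Big).$$

*For additive functions $f(x)=\sum_j f_j(x_j)$, the same holds for all $1\le p<2$.*

Thus $\bar\eta_{ij}=O((j-i)^{-a})$ gives concentration on the scale $\sqrt n$ as soon as $a>2/3$, whereas (1.1) needs $a>1$. For example, at the rate $a=3/4$ the denominator in the exponent drops from order $n^{3/2}$ to order $n$. Essentially arbitrary $\eta$-mixing coefficients do occur [11].

The inequality (1.1) is often applied through the bound $\bar\eta_{ij}\le2\phi(j-i)$, where

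$$\phi(g)=\sup_{s,\,x\in\mathcal S^s}\big\|\mathcal L(X_{s+g}^n\mid X^s=x)-\mathcal L(X_{s+g}^n)\big\|_{\rm TV}$$

is the uniform mixing coefficient. For this coefficient a logarithmic rate suffices.

**Theorem 1.2.** *There are absolute constants $\varepsilon_0>0$ and $C$ with the following property. If the integer $L\ge1$ satisfies*

$$\sum_{k\ge0}\frac{\phi(2^kL)}{\sqrt{k+1}}\le\varepsilon_0,\tag{1.2}$$

*then, for every $c$-Lipschitz $f:\mathcal S^n\to\mathbb R$ and every $t>0$,*

$$\mathbb P\{|f-\mathbb Ef|\ge t\}\le2\exp\Big(-\frac{t^2}{CLnc^2}\Big).$$

Suppose that the coefficients of an infinite sequence satisfy

$$\sum_{g\ge2}\frac{\phi(g)}{g\sqrt{\log g}}<\infty.\tag{1.3}$$

By Cauchy condensation and dominated convergence, (1.2) then holds for some $L$ independent of $n$. This covers $\phi(g)=O((\log g)^{-b})$ for every $b>1/2$. The next theorem shows that (1.3) cannot be weakened.

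**Theorem 1.3.** *Let $(\theta_g)_{g\ge1}$ be positive and nonincreasing. In each case below there are a random sequence $(X_j)_{j\ge1}$ on four letters and a function $h$ with values $\pm1$ such that*

$$n^{-1}\operatorname{Var}\sum_{j\le n}h(X_j)\to\infty.$$

(a) *If $\sum_g\theta_g/\sqrt g=\infty$, the sequence can be chosen with $\bar\eta_{ij}\le\theta_{j-i}$ for all $i<j\le n$ and all $n$.*

(b) *If $\sum_{g\ge2}\theta_g/(g\sqrt{\log g})=\infty$, it can be chosen stationary with $\phi(g)\le\theta_g$ for all $g$.*

Taking $\theta_g=1/(\sqrt g\log(eg))$ in (a) shows that bounded row sums of $\bar\eta_{ij}^{\,2}$ do not imply concentration on the scale $\sqrt n$. So the range of $p$ in Theorem 1.1 is optimal for additive functions. For general Lipschitz functions we leave the range $3/2\le p<2$ open.

We now compare with earlier work. The sharpest forms of (1.1) known to us are those of Chazottes et al. [4], Kontorovich [10], Paulin [16], and Kontorovich and Raginsky [12]. In terms of mixing coefficients, they improve the numerical constant and replace $nH_1^2$ by $\sum_i(1+\sum_{j>i}\bar\eta_{ij})^2$. This is still of order $n^{3/2}$ at the rate $a=3/4$. Paulin's blocking argument gives the conclusion of Theorem 1.2 under the condition $\sum_{j\ge1}\phi(jL)\le1$, which again requires summability. At the rate $\phi(g)\asymp1/\log g$, these bounds have denominator at least of order $n^2/\log n$, against order $n$ in Theorem 1.2. The results for chains with infinite memory in [5] and [1] also rest on summability, there of the oscillations or variations of the kernel.

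For stationary sums, the exponential inequality of Peligrad, Utev and Wu [17] applies when $\sum_g\phi(g)/\sqrt g<\infty$; see also [6]. Theorem 1.2 weakens this mixing condition as well.

Several of the cited results allow weighted Hamming metrics and general coupling matrices, and have explicit constants, so they can be better for a particular process. We treat the unweighted metric of [13] and do not optimize constants.

Two of our tools are adaptations of classical ones. Dyadic recursions for the variance of mixing sums go back to Ibragimov [8] and Bradley [3]. The stopping arguments of Section 5 are of John–Nirenberg type [9].

### 1.3. Outline of paper.

Section 2 reduces Theorems 1.1 and 1.2 to two sub-Gaussian estimates. Section 3 bounds the influence of one coordinate in terms of the unknown concentration constant. Section 4 combines these bounds over dyadic scales and solves for that constant. Section 5 treats $\phi$-mixing sequences, and Section 6 proves Theorem 1.3.

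### 1.4. Notation and definitions.

Intervals of indices are always intersected with $\{1,\dots,n\}$, and a function of an empty string is a constant. A *past* is a value of some $X^s$ that has positive probability; we condition only on pasts. Let $\mathcal F_s=\sigma(X^s)$, and let $\mathbb E_s$, $\mathbb P_s$ and $\operatorname{Var}_s$ be conditional on $\mathcal F_s$. We write $\nabla Y_r=Y_r-Y_{r-1}$ and $\mu(f)=\int f\,d\mu$. For probability measures,

$$\|\mu-\mu'\|_1=2\|\mu-\mu'\|_{\rm TV}.$$

The constant $C$ may change from line to line. It depends only on the exponent $a$ in Sections 3 and 4, and it is absolute in Section 5.

## 2. Reduction to sub-Gaussian estimates.

For a bounded random variable $Z$, let $[Z]_s$ be the least $\sigma\ge0$ such that

$$\mathbb E_s\,e^{\lambda(Z-\mathbb E_sZ)}\le e^{\lambda^2\sigma^2/2}\qquad\text{for all }\lambda\in\mathbb R\text{ and all pasts}.$$

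We use three standard facts from the method of Hoeffding [7] and Azuma [2].

- **(G1)** $[\,\cdot\,]_s$ satisfies the triangle inequality.
- **(G2)** If, given each past at time $s$, the variable $Z$ lies in an interval of length $w$, then $[Z]_s\le w/2$. In particular, $[Z]_s\le\|Z\|_\infty$.
- **(G3)** If $s_0\le s_1\le\cdots$, each $Z_i$ is $\mathcal F_{s_i}$-measurable, and $\mathbb E_{s_{i-1}}Z_i=0$, then $[\sum_iZ_i]_{s_0}^2\le\sum_i[Z_i]_{s_{i-1}}^2$.

**Theorem 2.1.** *Let $2/3<a<1$, $p=1/a$ and $H\ge1$. Suppose that*

$$\bar\eta_{ij}\le\eta_{j-i}\quad\text{for all }i<j,\qquad\text{where }\eta_l=(H/l)^a.\tag{2.1}$$

*Then every 1-Lipschitz $f$ satisfies*

$$[f]_0\le C_a\big(H\log^{p-1}(eH)\big)^{1/(2-p)}\sqrt n.$$

*For additive $f$, this holds whenever $1/2<a<1$.*

**Theorem 2.2.** *There are absolute constants $\varepsilon_0>0$ and $C$ such that, if*

$$\sum_{k\ge1}\phi(2^k)/\sqrt k\le\varepsilon_0,\tag{2.2}$$

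*then every 1-Lipschitz $f$ satisfies $[f]_0\le C\sqrt n$.*

**Remark 2.3.** These results imply Theorems 1.1 and 1.2. By scaling and Chernoff's bound, it suffices to estimate $[f]_0$ for 1-Lipschitz $f$.

The coefficient $\bar\eta_{ij}$ is nonincreasing in $j$, so $(j-i)\bar\eta_{ij}^{\,p}\le H_p$. Hence (2.1) holds with $a=1/p$ and $H=H_p$. This gives Theorem 1.1 for $p>1$, and the case $p=1$ is (1.1).

For Theorem 1.2, if $n<L$ then $[f]_0\le n/2\le\sqrt{Ln}$. Otherwise, as in [16], regard blocks of $L$ coordinates as single letters. There are at most $2n/L$ letters, and $f$ is $L$-Lipschitz in them. The coefficients of the new sequence satisfy $\tilde\phi(2^{k+1})\le\phi(2^kL)$. Thus (1.2) gives (2.2) for that sequence, and $[f]_0\le CL\sqrt{2n/L}$.

## 3. The influence of one coordinate.

Put $\psi(\eta)=\eta\sqrt{\log(1/\eta)}$, which is increasing on $(0,1/e]$. We begin with a routine change-of-measure estimate.

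**Lemma 3.1.** *Suppose that $\|\mu-\mu'\|_{\rm TV}\le\eta\le1/e$, and that $f$ is sub-Gaussian about its mean with parameter $\sigma$ under both $\mu$ and $\mu'$. Then*

$$|\mu(f)-\mu'(f)|\le5\sigma\psi(\eta).$$

*Proof.* Write $\mu=(1-\eta)\rho+\eta\xi$ and $\mu'=(1-\eta)\rho+\eta\xi'$, with probability measures $\rho,\xi,\xi'$. Since $\xi\le\mu/\eta$, Jensen's inequality gives

$$e^{\lambda(\xi(f)-\mu(f))}\le\eta^{-1}e^{\lambda^2\sigma^2/2}\qquad\text{for all }\lambda.$$

Hence $|\xi(f)-\mu(f)|\le\sigma\sqrt{2\log(1/\eta)}$, and the same holds for $\xi'$ and $\mu'$. Now $\mu(f)-\mu'(f)=\eta(\xi(f)-\xi'(f))$, so

$$(1-\eta)|\mu(f)-\mu'(f)|\le2\sqrt2\,\sigma\psi(\eta).\qquad\square$$

In this section and the next, assume (2.1) with $2/3<a<1$, and define $\eta_l$ for all real $l\ge1$. Let $K$ be any number such that

$$[f(X_{s+1}^{s+m})]_s\le K\sqrt m\qquad\text{for all }s\ge0,\ m\ge1\text{ and 1-Lipschitz }f.\tag{3.1}$$

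Fix an integer $L$ such that $\eta_L\le1/e$ and $\delta:=\sqrt L\,\psi(\eta_L)\le1$. Put

$$R=L\eta_L,\qquad W=R+\delta K.$$

Because $a>2/3$, we can also fix $\gamma=\gamma(a)$ with

$$\frac{1-a}2<\gamma<a-\frac12,\qquad\text{and set}\quad\kappa=a-\frac12-\gamma>0.$$

For $x\ge1$ we have $\eta_{xL}=x^{-a}\eta_L$, and therefore

$$\sqrt{xL}\,\eta_{xL}\le\delta x^{1/2-a},\qquad \sqrt{xL}\,\psi(\eta_{xL})\le\delta x^{1/2-a}\sqrt{1+\log x}.\tag{3.2}$$

Let $\omega(m)$ be the supremum of

$$\big|\mathbb E[f\mid X^r=yw]-\mathbb E[f\mid X^r=y\hat w]\big|$$

over all $r$, all pasts $yw$ and $y\hat w$, and all 1-Lipschitz functions $f$ of $X_r^{r+m-1}$. It is nondecreasing in $m$, and $|\mathbb E_rf-\mathbb E_{r-1}f|\le\omega(m)$ for such $f$. The first estimate below is the martingale difference bound of [13], specialized to (2.1).

**Lemma 3.2.** *For all $m$, $\omega(m)\le Cm\eta_m$. For $m\ge L$, also $\omega(m)\le CW(m/L)^\gamma$.*

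*Proof.* For $r\le j\le r+m$, let $f_j$ be the infimum of $f$ over the coordinates $x_r^{j-1}$. Then $f_r=f$ and $f_{r+m}$ is constant. Each $f_j$ is a 1-Lipschitz function of the coordinates from $j$ onward, and $0\le f_j-f_{j+1}\le1$.

The two conditional means of $f_j-f_{j+1}$ differ by at most $1$ if $j=r$, and by at most $\eta_{j-r}$ if $j>r$. Since

$$1+\sum_{1\le l<D}\eta_l\le CD\eta_D,$$

summing over all $j$ gives the first claim.

Next let $L\le D\le m$, and stop the telescoping sum at $f_{r+D}$. Lemma 3.1 and (3.1) apply to this remainder and give

$$\omega(m)\le CD\eta_D+5K\sqrt m\,\psi(\eta_D).$$

Write $m=xL$ and take $D=\lceil L\sqrt x\rceil$. By (3.2), the right side is at most

$$C\big(R+\delta K\sqrt{1+\log x}\big)x^{(1-a)/2}\le CWx^\gamma.\qquad\square$$

We next bound the cost of making two adjacent blocks conditionally independent. For $m\ge L$, put

$$\beta(m)=m\eta_m\,W(m/L)^\gamma.$$

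By (3.2),

$$\beta(m)\le\delta W\sqrt m\,(m/L)^{-\kappa}.\tag{3.3}$$

**Lemma 3.3.** *Let $s\le u<v$, $u-s\le m$ and $m\ge L$. Let $f$ be a 1-Lipschitz function of $X_{s+1}^v$, and put*

$$A_r(z)=\mathbb E_rf(X_{s+1}^u,z),\qquad\nu_r=\mathcal L(X_{u+1}^v\mid\mathcal F_r).$$

*Then $|\mathbb E_sf-\nu_s(A_s)|\le C\beta(m)$.*

*Proof.* For each $z$, both $A_r(z)$ and $\nu_r(\{z\})$ are martingales in $r$. Moreover $\mathbb E_uf=\nu_u(A_u)$. Hence

$$\mathbb E_sf-\nu_s(A_s)=\sum_{r=s+1}^u\mathbb E_s\int\nabla A_r(z)\,\nabla\nu_r(dz).$$

We have $|\nabla A_r(z)|\le\omega(m)$. Since $\nu_{r-1}$ is the average of $\nu_r$ over the values of $X_r$, we also have $\|\nabla\nu_r\|_1\le2\eta_{u+1-r}$. The sum is therefore at most $Cm\eta_m\omega(m)$ in absolute value, and Lemma 3.2 applies. $\square$

## 4. A multiscale bound on the martingale differences.

Lemma 3.2 does not bound the martingale differences of $f$ uniformly in $n$. We instead split each difference into contributions from dyadic scales, and estimate the contribution of scale $m$ after summing over $m$ consecutive times.

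**Proposition 4.1.** *In the setting of Section 3, every 1-Lipschitz $f:\mathcal S^n\to\mathbb R$ satisfies*

$$[f]_0\le C(R+\delta K)\sqrt n.$$

*Proof.* **Step 1: The decomposition.** Let $m_k=2^kL$ for $k\ge0$. The *level-$k$ intervals* are the sets $(im_k,(i+1)m_k]$, $i\ge0$. If $r$ lies in the $i$th such interval, put $u_k=u_k(r)=(i+2)m_k$. Then

$$m_k\le u_k-r<2m_k.$$

In particular $u_0<u_1<\cdots$. For $j\ge k$, the point $u_j(r)$ is constant as $r$ ranges over a level-$k$ interval.

Given these cut points, let $\nu_r^j$ and $\nu_{r-1}^j$ be the conditional laws of $X_{u_j+1}^{u_{j+1}}$ given $\mathcal F_r$ and $\mathcal F_{r-1}$. Define

$$D_r^k=\int(\mathbb E_r-\mathbb E_{r-1})f(X^{u_k},z_k,z_{k+1},\dots)\prod_{j\ge k}\nu_{r-1}^j(dz_j).$$

Only finitely many of the blocks are nonempty. Each $D_r^k$ is $\mathcal F_r$-measurable and satisfies $\mathbb E_{r-1}D_r^k=0$. If $m_k\ge n$, then $D_r^k=\mathbb E_rf-\mathbb E_{r-1}f$. Consequently

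$$f-\mathbb Ef=\sum_rD_r^0+\sum_{k:\,m_k<n}\ \sum_{I\text{ of level }k}S_I,\qquad S_I=\sum_{r\in I}(D_r^{k+1}-D_r^k).\tag{4.1}$$

Since $|D_r^0|\le\omega(2L)\le CR$, facts (G2) and (G3) give

$$\Big[\sum_rD_r^0\Big]_0\le CR\sqrt n.\tag{4.2}$$

**Step 2: An identity on one interval.** Fix a level-$k$ interval $I=(s,s+m]$, where $m=m_k$. Let $u=u_k$ and $v=u_{k+1}$, so that $u-s=2m$ and $v-s\le4m$. If $u\ge n$ then $S_I=0$, so assume $u<n$. Abbreviate

$$\beta=\beta(m),\qquad\bar\omega=W(m/L)^\gamma,\qquad\text{so that }\beta=m\eta_m\bar\omega.$$

Let $z$ denote the coordinates in $(u,v]$, and $t$ those in $(v,n]$. For $s\le r\le s+m$, using the cut points of $I$, put

$$\nu_r=\nu_r^k,\qquad\pi_r=\bigotimes_{j>k}\nu_r^j,$$

$$A_r(z,t)=\mathbb E_rf(X^u,z,t),\qquad B_r(t)=\mathbb E_rf(X^v,t),$$

$$G_r(t)=B_r(t)-\int A_r(z,t)\,\nu_r(dz).$$

For $r\in I$, also put

$$N_r(t)=\int A_{r-1}(z,t)\,\nabla\nu_r(dz),\qquad Q_r(t)=\int\nabla A_r(z,t)\,\nabla\nu_r(dz).$$

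The discrete product rule gives

$$\nabla B_r(t)-\int\nabla A_r(z,t)\,\nu_{r-1}(dz)=\nabla G_r(t)+N_r(t)+Q_r(t).\tag{4.3}$$

Integrating against $\pi_{r-1}$, we obtain

$$D_r^{k+1}-D_r^k=\pi_{r-1}(\nabla G_r)+\pi_{r-1}(N_r)+\pi_{r-1}(Q_r).\tag{4.4}$$

Given $\mathcal F_{r-1}$, each of $\nabla A_r(z,t)$, $\nabla B_r(t)$ and $N_r(t)$ is the martingale difference at time $r$ of a 1-Lipschitz function of $X_r^v$. Each is therefore bounded by $\omega(4m)\le C\bar\omega$. Also $\|\nabla\nu_r\|_1\le2\eta_m$. These bounds, (4.3), and Lemma 3.3 applied at time $r$ show that, uniformly in $t$,

$$|Q_r(t)|\le C\bar\omega\eta_m,\qquad|\nabla G_r(t)|\le C\bar\omega,\qquad|G_r(t)|\le C\beta.\tag{4.5}$$

**Step 3: The terms involving $Q$ and $N$.** By (4.5),

$$\Big|\sum_{r\in I}\pi_{r-1}(Q_r)\Big|\le Cm\bar\omega\eta_m=C\beta.\tag{4.6}$$

Given $\mathcal F_{r-1}$, the map $z\mapsto\int A_{r-1}(z,t)\,\pi_{r-1}(dt)$ is a fixed 1-Lipschitz function, and $\pi_{r-1}(N_r)$ is the martingale difference at time $r$ of its value at $X_{u+1}^v$. Under each possible $\nu_r$, this function is sub-Gaussian with parameter $2K\sqrt m$, by (3.1). The laws $\nu_r$ for different values of $X_r$ are within $\eta_m$ in total variation.

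Lemma 3.1 thus bounds the conditional range of $\pi_{r-1}(N_r)$ by $10K\sqrt m\,\psi(\eta_m)$. By (G2), (G3) and (3.2),

$$\Big[\sum_{r\in I}\pi_{r-1}(N_r)\Big]_s\le5Km\,\psi(\eta_m)\le C\delta K\sqrt m\,2^{-\kappa k}.\tag{4.7}$$

**Step 4: The term involving $G$.** We have $\|\nabla\nu_r^j\|_1\le2\eta_{m_j}$ and $\sum_{j>k}\eta_{m_j}\le C\eta_m$. Expand

$$\pi_r=\bigotimes_{j>k}(\nu_{r-1}^j+\nabla\nu_r^j).$$

The terms containing exactly one increment have conditional mean zero. The terms containing at least two have total $\ell^1$ norm at most $C\eta_m^2$. Hence

$$\|\nabla\pi_r\|_1\le C\eta_m,\qquad\|\mathbb E_{r-1}\nabla\pi_r\|_1\le C\eta_m^2.\tag{4.8}$$

Summation by parts gives

$$\sum_{r\in I}\pi_{r-1}(\nabla G_r)=\pi_{s+m}(G_{s+m})-\pi_s(G_s)-\sum_{r\in I}(\nabla\pi_r)(\nabla G_r)-\sum_{r\in I}Y_r,$$

where $Y_r=(\nabla\pi_r)(G_{r-1})$. By (4.5) and (4.8), the two boundary terms and the first sum are each bounded by $C\beta$. Moreover,

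$$|Y_r|\le C\beta\eta_m,\qquad|\mathbb E_{r-1}Y_r|\le C\beta\eta_m^2.$$

Apply (G3) to $Y_r-\mathbb E_{r-1}Y_r$, and (G2) to the sum of the conditional means. Since $\sqrt m\,\eta_m\le1$ by (3.2), this yields

$$\Big[\sum_{r\in I}Y_r\Big]_s\le C\beta(\sqrt m\,\eta_m+m\eta_m^2)\le C\beta.$$

Therefore

$$\Big[\sum_{r\in I}\pi_{r-1}(\nabla G_r)\Big]_s\le C\beta.\tag{4.9}$$

**Step 5: Summation.** Combining (4.4), (4.6), (4.7), (4.9) and (3.3), we get

$$[S_I]_s\le C\delta(W+K)\sqrt{m_k}\,2^{-\kappa k}.$$

Also $\mathbb E_sS_I=0$, and there are at most $2n/m_k$ intervals of level $k$ when $m_k<n$. By (G3), level $k$ contributes at most $C\delta(W+K)\sqrt n\,2^{-\kappa k}$ to the seminorm of (4.1). Sum over $k$ using (G1), and add (4.2). Since $\delta(W+K)\le R+2\delta K$, the proposition follows. $\square$

*Proof of Theorem 2.1.* Let $K$ be the least constant in (3.1). It is finite, since $K\le\sqrt n/2$ by (G2).

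The conditional law of $X_{s+1}^{s+m}$ given any past again satisfies (2.1) and (3.1). Applying Proposition 4.1 to all these laws gives

$$K\le C_1(R+\delta K),$$

where $C_1$ depends only on $a$. Thus $K\le2C_1R$ provided that $\delta\le1/(2C_1)$.

To choose $L$, put $\ell=\log(eH)$ and

$$L=\big\lceil M(H^2\ell^p)^{1/(2-p)}\big\rceil,\qquad M\ge1.$$

Since $2a-1=(2-p)/p$, we have

$$L\eta_L^2\le M^{1-2a}/\ell,\qquad\log(1/\eta_L)\le\log L\le C\ell\log(2M).$$

So $\delta^2\le CM^{1-2a}\log(2M)$. For $M$ large enough, depending only on $a$, we obtain $\eta_L\le1/e$ and $\delta\le\min\{1,1/(2C_1)\}$. Finally,

$$R=H^aL^{1-a}\le C(H\ell^{p-1})^{1/(2-p)},$$

which proves the first assertion.

For additive functions, define $K$ by (3.1) restricted to such functions. In Step 2 we then have $G_r=0$. Also $Q_r=0$, because $\nabla A_r$ does not depend on $z$. The function to which Lemma 3.1 is applied in Step 3 is additive. Only (4.2) and (4.7) are now needed. The first does not involve $K$, and the second holds for any $0<\kappa<a-1/2$. The argument therefore works for every $a\in(1/2,1)$. $\square$

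## 5. The bound for $\phi$-mixing sequences.

We now prove Theorem 2.2. Assume (2.2), with $\varepsilon_0\le1/128$. In this section, $K$ denotes the least number $K\ge1$ such that

$$\operatorname{Var}_sf(X_{s+1}^{s+m})\le K^2m\qquad\text{for all }s,m\text{ and 1-Lipschitz }f.\tag{5.1}$$

It is finite. We first show that $K$ is bounded by an absolute constant, and then pass from variances to Gaussian tails.

Let $q$ range over $1,2,4,8,\dots$, and put $J_q=\{k:4q\le k<8q\}$. These sets partition $\{4,5,\dots\}$. Since $\phi$ is nonincreasing, (2.2) gives

$$\sqrt q\,\phi(2^q)\le\varepsilon_0,\qquad\sum_q\sqrt q\,\phi(2^q)\le2\varepsilon_0.\tag{5.2}$$

### 5.1. A simultaneous bound over many scales.

Define the $\mathcal F_s$-measurable variable

$$w_k(s)=\sup\big\{\mathbb E_sf-\mathbb Ef:\ f\text{ is a 1-Lipschitz function of }X_{s+1}^{s+2^k}\big\}.$$

The next lemma shows that one mixing coefficient controls all the scales in $J_q$ at once, in the $\ell^2$ sense. This is the source of the factor $\sqrt{\log g}$ in (1.3).

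**Lemma 5.1.** *For every $q$, every $s$ and every past,*

$$\Big(\sum_{k\in J_q}2^{-k}w_k(s)^2\Big)^{1/2}\le C\big(2^{-q}+\phi(2^q)K\big).$$

*Proof.* Let $\mathcal C_s$ be the class of functions

$$F(x_{s+1}^n)=\sum_{k\in J_q}\alpha_k2^{-k/2}f_k(x_{s+1}^{s+2^k}),$$

where $\alpha_k\ge0$, $\sum\alpha_k^2\le1$, and each $f_k$ is 1-Lipschitz. By Cauchy–Schwarz, such an $F$ is $\rho$-Lipschitz with $\rho=2\cdot4^{-q}$. Fixing the coordinates in $(s,r]$ turns a member of $\mathcal C_s$ into a member of $\mathcal C_r$.

Let $\Theta$ be the supremum of

$$\big|\mathbb E[F\mid X^s=x]-\mathbb E[F\mid X^s=x']\big|$$

over all $s$, all $F\in\mathcal C_s$, and all pasts $x,x'$. It is finite. An unconditional law is an average of conditional laws, so $|\mathbb E_sF-\mathbb EF|\le\Theta$. Optimizing over the $f_k$ and $\alpha_k$ shows that the left side of the lemma is at most $\Theta$. It remains to bound $\Theta$.

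**Step 1: The variance of $F\in\mathcal C_s$.** Put $r_{4q-1}=s$, and $r_k=s+2^k$ for $k\in J_q$. For $r\ge s$, define

$$h_r(y)=\mathbb EF(y,X_{r+1}^n),$$

where the expectation is unconditional. Then $|\mathbb E_rF-h_r(X_{s+1}^r)|\le\Theta$.

In the coordinates from $(r_{k-1},r_k]$, the function $h_{r_k}$ has Lipschitz constant at most $\sum_{j\ge k}\alpha_j2^{-j/2}$. By (5.1),

$$\big(\operatorname{Var}_{r_{k-1}}\mathbb E_{r_k}F\big)^{1/2}\le K\sum_{j\ge k}\alpha_j2^{-(j-k)/2}+\Theta.$$

Square and sum over $k\in J_q$. Orthogonality of martingale increments and Young's convolution inequality give

$$\operatorname{Var}_sF\le24K^2+8q\Theta^2\le V^2,\qquad V:=5K+3\sqrt q\,\Theta.\tag{5.3}$$

**Step 2: A stopping argument.** Put $g=2^q$ and $r_*=s+g-1$. Replace the coordinates in $(s,r_*]$ by a fixed letter. This changes $F$ by at most $g\rho$, and produces a member of $\mathcal C_s$ that depends only on $X_{s+g}^n$. We work with this new function, still called $F$. If $r_*\ge n$ it is constant, so assume $r_*<n$.

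Let $\mu,\mu'$ be the laws of $X_{s+g}^n$ given two pasts at time $s$. Then $\|\mu-\mu'\|_{\rm TV}\le2\phi(g)$. For $r_*\le r\le n$, regard $h_r$ as a function of the coordinates in $(r_*,r]$. It is defined at every point, and $|h_r-h_{r-1}|\le\rho$.

Let $\tau$ be the first $r$ such that $|h_r-h_{r_*}|>2\Theta+2V$, with $\tau=n$ if there is none. Let $M_r$ be the conditional $\mu$-expectation of $F$ given the coordinates in $(r_*,r]$. It is an average of conditional expectations given full pasts at time $r$, so $|M_r-h_r|\le\Theta$ almost surely under $\mu$.

On $\{\tau<n\}$ we therefore have $|M_\tau-M_{r_*}|>2V$. Kolmogorov's maximal inequality and (5.3) give $\mu(\tau<n)\le1/4$. Since $M_n=h_n$ and $\mu(F)=\mu(M_\tau)$,

$$|\mu(F)-\mu(h_\tau)|\le\Theta/4.$$

The same holds for $\mu'$. Since $h_{r_*}$ is a constant and $|h_\tau-h_{r_*}|\le2\Theta+2V+\rho$ everywhere,

$$|\mu(h_\tau)-\mu'(h_\tau)|\le4\phi(g)(2\Theta+2V+\rho)\le32\varepsilon_0\Theta+44\phi(g)K.$$

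Here we used (5.2) and $\rho\le1\le K$. Restoring the replaced coordinates and taking the supremum, we find

$$\Theta\le2g\rho+\tfrac12\Theta+32\varepsilon_0\Theta+44\phi(g)K.$$

As $32\varepsilon_0\le1/4$ and $g\rho=2^{1-q}$, the lemma follows. $\square$

### 5.2. The variance bound.

**Lemma 5.2.** *If $\varepsilon_0$ is a sufficiently small absolute constant, then $K\le C$.*

*Proof.* Fix a window $I_0=(s_0,s_0+m]$ and a past at time $s_0$. Let $\mathbb E'$ denote expectation given this past. For an interval $I=(b,b']\subset I_0$, put

$$v(I)^2=\mathbb E'\sup_f\operatorname{Var}_bf(X_{b+1}^{b'}),$$

where the supremum is over 1-Lipschitz functions.

Split $I$ into $I^-=(b,s]$ and $I^+=(s,b']$, with $|I^+|\le2^k$. The variable $\mathbb E_sf$ differs by at most $w_k(s)$ from a 1-Lipschitz function of $X_{b+1}^s$, namely the one obtained by integrating out $X_{s+1}^{b'}$ under its unconditional law. The law of total variance and Minkowski's inequality give

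$$v(I)^2\le v(I^+)^2+\big(v(I^-)+(\mathbb E'w_k(s)^2)^{1/2}\big)^2.\tag{5.4}$$

Choose $N\ge4$ with $2^N\ge2m$, and let $\zeta$ be uniform modulo $2^N$. Let $\mathcal D_k$ be the partition of $I_0$ whose cut points are the integers $s\in(s_0,s_0+m)$ with $s\equiv\zeta\pmod{2^k}$. Put

$$T_k=\Big(\sum_{I\in\mathcal D_k}v(I)^2\Big)^{1/2}.$$

Each member of $\mathcal D_{k+1}$ is a union of at most two members of $\mathcal D_k$. By (5.4) and the triangle inequality in $\ell^2$,

$$T_{k+1}\le T_k+\Big(\sum_{s\equiv\zeta\ (\mathrm{mod}\ 2^k)}\mathbb E'w_k(s)^2\Big)^{1/2}.$$

The trivial bound $v(I)\le|I|/2$ gives $T_4\le2\sqrt m$. With probability at least $1/2$ over $\zeta$, the partition $\mathcal D_N$ has no cut point, and then $T_N=v(I_0)$. Averaging over $\zeta$ and using Jensen's inequality,

$$\tfrac12v(I_0)\le2\sqrt m+\sum_{k\ge4}\Big(\sum_{s_0<s<s_0+m}2^{-k}\,\mathbb E'w_k(s)^2\Big)^{1/2}.$$

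Apply Cauchy–Schwarz within each $J_q$, followed by Lemma 5.1 and (5.2). This gives

$$v(I_0)\le C\sqrt m\Big(1+\sum_q\sqrt q\,\big(2^{-q}+\phi(2^q)K\big)\Big)\le C(1+\varepsilon_0K)\sqrt m.$$

The window and the past were arbitrary, so $K\le C(1+\varepsilon_0K)$. The lemma follows once $C\varepsilon_0\le1/2$. $\square$

### 5.3. From variances to Gaussian tails.

*Proof of Theorem 2.2.* First let $f$ be a 1-Lipschitz function of $X_{s+1}^{s+m}$. Lemmas 5.1 and 5.2 give $w_k(s)\le C2^{k/2}$ for $k\ge4$, and hence

$$|\mathbb E_sf-\mathbb Ef|\le C\sqrt m.\tag{5.5}$$

Let $M_r=\mathbb E_rf$ for $r\ge s$. Applied at time $r$, (5.5) shows that $M_r$ is within $C\sqrt m$ of $h_r(X_{s+1}^r)$, where $h_r(y)=\mathbb Ef(y,X_{r+1}^{s+m})$. The increments of $h_r$ are at most $1$. So for some $B=C\sqrt m$,

$$|\nabla M_r|\le B,\qquad\mathbb E_r(f-M_r)^2\le B^2/4.$$

Put $\tau_0=s$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|M_r-M_{\tau_j}|>B$. Given the past at a finite $\tau_j$, Kolmogorov's inequality shows that $\tau_{j+1}$ is finite with probability at most $1/4$. Therefore

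$$\mathbb P_s\{|f-\mathbb E_sf|>2Bj\}\le4^{-j},\qquad j\ge1.$$

Expanding the exponential, we obtain an absolute constant $\lambda_0>0$ such that

$$\log\mathbb E_s\,e^{\lambda(f-\mathbb E_sf)}\le C\lambda^2m\qquad\text{whenever }|\lambda|\sqrt m\le\lambda_0.\tag{5.6}$$

Now let $f:\mathcal S^n\to\mathbb R$ be 1-Lipschitz. We must show that

$$\log\mathbb Ee^{\lambda(f-\mathbb Ef)}\le C\lambda^2n\qquad\text{for all }\lambda.$$

For $|\lambda|\le\lambda_0/\sqrt n$ this is (5.6). For $|\lambda|>\lambda_0$ it follows from $|f-\mathbb Ef|\le n$.

In the remaining range, put $m=\lfloor\lambda_0^2/\lambda^2\rfloor$. Cut the indices into $N=\lceil n/m\rceil\le4n\lambda^2/\lambda_0^2$ consecutive blocks of length at most $m$. Let $f_i$ be obtained from $f$ by integrating all blocks after the $i$th against the product of their unconditional laws. Then $f_N=f$, and $f_0$ is a constant.

Once the first $i-1$ blocks are fixed, $f_i$ is a 1-Lipschitz function of the $i$th block, and its mean under the unconditional law of that block is $f_{i-1}$. By (5.5) and (5.6),

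$$|\lambda\,\mathbb E_{(i-1)m}(f_i-f_{i-1})|\le C,\qquad\log\mathbb E_{(i-1)m}\,e^{\lambda(f_i-f_{i-1})}\le C.$$

Successive conditioning gives $|\lambda(\mathbb Ef-f_0)|\le CN$ and $\log\mathbb Ee^{\lambda(f-f_0)}\le CN$. Thus

$$\log\mathbb Ee^{\lambda(f-\mathbb Ef)}\le CN\le C\lambda^2n.\qquad\square$$

## 6. Tightness of the mixing conditions.

We prove both parts of Theorem 1.3 with one construction. Put $\iota=1$ in case (a) and $\iota=0$ in case (b).

**Lemma 6.1.** *Under the corresponding hypothesis of Theorem 1.3, there are numbers $\epsilon_k\in[0,1]$, $k\ge0$, such that*

$$\sum_k\epsilon_k=\infty,\qquad\sum_{k:\,2^k\ge g}2^{-\iota k}\epsilon_k^2\le\theta_g^2\quad\text{for all }g\ge1.\tag{6.1}$$

*Proof.* We may assume that $\theta_g\to0$. Otherwise, replace $\theta_g$ by the smaller sequence $(\lim_l\theta_l)/\sqrt{\log(eg)}$, for which both series diverge.

Put $y_i=\theta_{2^i}$ in case (a), and $y_i=\theta_{2^{2^{i+1}}}$ in case (b). Cauchy condensation, applied once or twice, gives $\sum_i2^{i/2}y_i=\infty$.

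Let $z_i=(y_i^2-y_{i+1}^2)^{1/2}$. Then $\sum_{j\ge i}z_j^2=y_i^2$, so $y_i\le\sum_{j\ge i}z_j$. It follows that $\sum_i2^{i/2}z_i=\infty$.

In case (a), take $\epsilon_k=2^{k/2}z_k$. In case (b), take $\epsilon_0=0$ and $\epsilon_k=2^{-i/2}z_i$ for $2^i\le k<2^{i+1}$. Both choices satisfy (6.1), and replacing $\epsilon_k$ by $\min\{\epsilon_k,1\}$ preserves it. $\square$

*Proof of Theorem 1.3.* Let $(U_j)_{j\in\mathbb Z}$ be independent uniform signs, except that in case (a) we set $U_j=0$ for $j\le0$. Define

$$b_j=\frac18\sum_{k\ge0}\epsilon_k2^{-k/2}\sin\Big(2^{-k/2}\sum_{l=1}^{2^k}U_{j-l}\Big),$$

so that $|b_j|\le1/2$. Given $U$, let the $V_j$ be independent signs with means $b_j$. Put $X_j=(U_j,V_j)$ and $h(X_j)=V_j$. In case (b), this sequence is stationary. In both cases, given $X^s$, the signs $(U_j)_{j>s}$ remain independent and uniform.

**The mixing coefficients.** Consider two values of $(U_j)_{j\le s}$. In case (a) they differ only at $j=s$; in case (b) they are arbitrary. Continue both with the same future signs, and call the resulting means $b_j$ and $b_j'$. Then, for $l\ge1$,

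$$|b_{s+l}-b_{s+l}'|\le\frac14\sum_{k:\,2^k\ge l}\epsilon_k2^{-(1+\iota)k/2}.$$

Write $\tilde\epsilon_k=2^{-\iota k/2}\epsilon_k$. Expanding the square, and using $\sum_{d\in\mathbb Z}2^{-|d|/2}<6$ and (6.1), we get

$$\sum_{l\ge g}(b_{s+l}-b_{s+l}')^2\le\frac1{16}\sum_{2^k,\,2^{k'}\ge g}\tilde\epsilon_k\tilde\epsilon_{k'}\,2^{-|k-k'|/2}\le\theta_g^2.$$

The relative entropy between two signs with means $b,b'\in[-1/2,1/2]$ is at most $\frac43(b-b')^2$. By Pinsker's inequality, the two conditional laws of $V_{s+g}^n$ are within $\theta_g$ in total variation. Averaging over the common future signs gives the same bound for the two laws of $X_{s+g}^n$.

In case (a), this proves $\bar\eta_{s,s+g}\le\theta_g$. In case (b), both laws in the definition of $\phi(g)$ are mixtures of the laws just compared, so $\phi(g)\le\theta_g$.

**The variance.** Let $\vartheta=2^{-k/2}$, and let $S$ be a sum of $m\le2^k$ independent uniform signs, one of which is $U_i$. Then

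$$\mathbb E[U_i\sin(\vartheta S)]=\sin\vartheta\,\cos^{m-1}\vartheta\ge\tfrac45\vartheta\,(1-\vartheta^2/2)^{2^k}\ge\tfrac25\vartheta.$$

If $U_i$ does not occur in $S$, the expectation is zero. Hence the $k$th term of $b_j$ has nonnegative covariance with $\sum_{i=1}^nU_i$, and this covariance is at least $\epsilon_k/20$ when $2^k<j\le n$. It follows that

$$\operatorname{Cov}\Big(\sum_{j=1}^nV_j,\ \sum_{i=1}^nU_i\Big)\ge\frac n{40}\sum_{2^k\le n/2}\epsilon_k.$$

Since $\operatorname{Var}\sum_{i=1}^nU_i=n$, Cauchy–Schwarz gives

$$\frac1n\operatorname{Var}\sum_{j=1}^nV_j\ge\frac1{1600}\Big(\sum_{2^k\le n/2}\epsilon_k\Big)^2\longrightarrow\infty.\qquad\square$$
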